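\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\prf}{\noindent{\bf Proof :\ }}
\newcommand{\prfe}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}
\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\RR{\mathcal R}\def\K{\mathcal K}\def\M{\mathcal M}
\def\A{\mathcal A}\def\V{\mathcal V}
\def\l{\lambda}\def\a{\alpha}\def\k{\kappa}\def\e{\epsilon}
\def\Re{\mathop{\rm Re}}\def\Im{\mathop{\rm Im}}
\begin{document}

\title{Nonexistence of Smooth Inertial Manifolds for the Steadily Forced 2D Navier-Stokes Equations on a Flat Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-dimensional Navier-Stokes equations with periodic boundary conditions and a time-independent force need not possess a smooth inertial manifold. For every $r$, a rectangular torus, a $C^r$ force and a nonzero value of the conserved mean velocity are found for which the global attractor lies in no finite-dimensional positively invariant $C^1$ manifold. The obstruction is a pair of steady states which have no real stable eigenvalues, and whose numbers of unstable eigenvalues differ in parity.
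\end{abstract}
{\em Mathematics subject classification:} 35Q30, 35B41, 35B42, 37L25

\section{Introduction}
We consider the Navier-Stokes equations (NSE)
\begin{equation}\label{nse}
\partial_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u+f,\qquad {\rm div}\,u=0,
\end{equation}
on a flat two-dimensional torus, with a time-independent force of zero mean. The mean velocity $\bar u$ is conserved, and for each of its values there is a global attractor of finite dimension (see \cite{T}). Inertial manifolds were introduced in \cite{FST} in order to turn this kind of finite-dimensionality into a system of ODEs. Their existence for the NSE has been the main question of the theory ever since.

The standard construction requires a spectral-gap condition, which the advection term violates. Vukadinovic \cite{V} asked how essential this condition is. He showed that for curl-free Burgers equations with low-wavenumber instability, in one and two dimensions, the Cole-Hopf transform restores it. Changes of variables have since produced inertial manifolds for scalar equations in one dimension \cite{KZ1} (see also \cite{Ku}) and, very recently, for the NSE on the round sphere \cite{IKX}. On the torus, they are known to exist under hyperviscosity (see \cite{Guo}). Kwak's transform \cite{Kw} for (\ref{nse}) itself does not yield them \cite{KZ2}.

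In the negative direction, there are reaction-diffusion equations without normally hyperbolic inertial manifolds \cite{MPSS}. There are also abstract parabolic equations \cite{R,EKZ} and one-dimensional reaction-diffusion-advection systems \cite{KZ1} without any smooth ones. All of these examples are obtained by designing the nonlinearity.

Here the nonlinearity is that of (\ref{nse}). We prove that {\em for every $r$ there are a rectangular torus, a mean velocity $\bar u$ and a force $f\in C^r$ such that no finite-dimensional positively invariant $C^1$ manifold contains the global attractor} (Theorem \ref{main}). No rate of attraction, normal hyperbolicity or graph structure is assumed. Thus the NSE on tori admit no general analogue of the theorems of \cite{V,IKX}. Our $\bar u$ is not zero, and our manifolds are $C^1$. The case of zero mean and that of merely Lipschitz manifolds are not settled here.

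We use the parity obstruction of Romanov \cite{R}. It calls for two steady states without real stable eigenvalues, one with an even and one with an odd number of real unstable eigenvalues. Fourier modes come in pairs, so at one of the states the pairing has to be shifted at every frequency, as in the abstract examples of \cite{R,EKZ}. The high-frequency part of a regular flow is far too weak to do this directly. However, the Orr-Sommerfeld operator is strongly non-normal \cite{RSH}, and a strip of reversed flow amplifies grazing waves by a large power of their frequency. We use such a strip to send one real eigenvalue to infinity. A second, bistable flow turns the reversal on in one steady state and off in the other.

Three further ideas are borrowed. Thin jets are treated by jump conditions, as in \cite{D}. Resolvent growth is limited by a small generic perturbation, in the spirit of \cite{Ha}. The cancellation of phases in Section 4 is that of the flat lens of Veselago and Pendry \cite{P}.

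Section 2 sets up the linear theory on an infinite cylinder. The bistable flow is constructed in Section 3 and the amplifying flow in Section 4. In Section 5 they are joined and placed on a long torus. Section 6 draws the conclusion about inertial manifolds.

\section{The Linearized Equation and Its Resonances}
After rescaling, $\nu=1$. We fix $r$, which may be assumed large. The variable $x$ has period $2\pi$, and $y$ ranges over $\R$ (the cylinder) or over $\R/L\Z$. Flows are divergence free and are written
\[
u=U(y)e_1+ce_2+V,
\]
where $V$ has zero mean in $x$. On the cylinder, $c=0$. The $n$-th harmonic in $x$ of a field $w$ is $w_n(y)$. The Leray projector $\Pi$ acts on each harmonic by convolution with measures of uniformly bounded mass. With $B(u)w=u\cdot\nabla w+w\cdot\nabla u$, the linearized equation is $w_t+A_uw=0$, where
\begin{equation}\label{A}
A_uw=-\Delta w+\Pi B(u)w=-\Delta w+u\cdot\nabla w+(2\Pi-1)(w\cdot\nabla u).
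\end{equation}
Stable real eigenvalues are therefore positive, and we write $\l=N^2$. We call $u$ and $u+w$ {\em companions} if $A_uw+\Pi(w\cdot\nabla w)=0$, that is, if they are steady for the same force.

For $u=Ue_1$ and $w=\nabla^\perp(\phi(y)e^{inx})$, the equation $A_uw=\l w$ is the Orr-Sommerfeld equation
\begin{equation}\label{os}
(-\partial_y^2+\k^2)(\phi''-n^2\phi)=inU''\phi,\qquad \k^2=n^2-\l+inU.
\end{equation}
Where $U$ is a positive constant and $n>0$, its solutions are $e^{\pm ny}$ and $e^{\pm\k y}$, with $\Re\k>0$ and $\Im\k>0$. For $n=0$ we call $e^{\pm iNy}$ the {\em slow waves}. Let $w$ and $\tilde w$ have stream functions $e^{{\bf q}\cdot(x,y)}$ and $e^{{\bf p}\cdot(x,y)}$, and let $\psi$ have compact support. Integration by parts gives
\begin{equation}\label{vertex}
\int\tilde w\cdot B(\nabla^\perp\psi)w=\pm({\bf p}\wedge{\bf q})\,({\bf p}\cdot{\bf p}+2{\bf p}\cdot{\bf q})\int\psi\, e^{({\bf p}+{\bf q})\cdot(x,y)}.
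\end{equation}

Call a profile $U_0$ {\em tame} if it lies between two positive constants and $|U_0'|\le U_0$. On a harmonic $n\ge1$, and for real $\l$,
\[
\Im((A_{U_0e_1}-\l)w,w)\ge\frac n2\int U_0|w|^2 .
\]
Hence $G(\l)=(A_{U_0e_1}-\l)^{-1}\Pi\,{\rm div}$ maps $L^2$ to $H^1$ on the nonzero harmonics, uniformly for bounded $\l$. Conjugation by $e^{\gamma y}$ with small $\gamma$ shows that its kernel decays exponentially. On the mean harmonic we choose the solution which vanishes at $+\infty$:
\begin{equation}\label{causal}
G(\l)\Sigma=e_1\int_y^\infty\cos N(y-y')\,\Sigma_{12}(y')\,dy' .
\end{equation}

For all our flows on the cylinder, $\tilde u=u-U_0e_1$ decays exponentially for some tame $U_0$. The operator
\[
K_u(\l)w=G(\l)(\tilde u\otimes w+w\otimes\tilde u)
\]
is then compact on $L^2(e^{-\gamma|y|})$. For small $\gamma$, it is analytic in $\l$ near any given bounded part of $[0,\infty)$.

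\begin{defin}
A number $\l\ge0$ is a resonance of $u$ if $1+K_u(\l)$ is not invertible. It is simple if the determinant of the Lyapunov-Schmidt reduction has a simple zero there. If $0$ is not a resonance, the index of $u$ is the Leray-Schauder index $\pm1$ of $1+K_u(0)$.
\end{defin}
These notions do not depend on $U_0$, since tame profiles form a convex set. A resonant state decays at $+\infty$ and is asymptotic to a combination of slow waves at $-\infty$. For an adjoint state the two ends are exchanged. A shear flow has index $+1$, because $K_u$ is then complex linear on the nonzero harmonics and vanishes on the mean.

Let $\RR_n$ be the restriction of $(A_{Ue_1+ce_2}-\l)^{-1}\Pi$ to the harmonic $n$. Put
\[
\|w\|_N^2=\sum_n\|(Nw_n,\nabla w_n)\|_{L^\infty}^2,\qquad [V]=\sum_n\big(\|V_n\|_{L^1}+\|V_n/U\|_{L^\infty}\big).
\]
\begin{lemma}\label{high}
Let $U$ range over a set bounded in $C^1(\R)$, with $U'$ bounded in $L^1$. For large $N$, for all real $n$, and with an absolute constant $C$,
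\begin{align}
\|\RR_nF\|_N&\le C\|F\|_{L^1}&&\text{if }|n|\le N/\sqrt2\text{ and }\textstyle\int U^-\le1,\label{steep}\\
\|\RR_nF\|_N&\le C\|F/U\|_{L^\infty}&&\text{if }|n|\ge N/\sqrt2\text{ and }U\ge{\rm const}>0.\label{shallow}
\end{align}
In particular, if $U\ge{\rm const}>0$, $[V]$ is small and $[\nabla V]$ is bounded, there are no large resonances.
\end{lemma}
\prf By (\ref{A}) it suffices to treat the scalar operator $-\partial_y^2+\k^2$, since the term containing $U'$ has relative size $O(1/N)$. Diagonalizing the corresponding first-order system gives the rates $\pm\k(y)$, with a coupling $O(|\k'/\k|)$.

In the first case $|\k|\asymp N$ and $\int|\k'/\k|=O(1/N)$. For the continuous branch of $\k$, the integral of $\Re\k$ over any interval is bounded below. The Green function is therefore $O(1/N)$, and its derivative is $O(1)$.

In the second case $\Re\k\ge|n|U/(2|\k|)$ and $\sqrt{|n|U}\le|\k|\le C|n|$, so $|\k'/\k|=o(\Re\k)$. The Green function is at most $C|\k|^{-1}\exp(-\frac12|\int_{y'}^y\Re\k|)$, and a derivative costs a factor $|\k|$. This gives (\ref{shallow}). The last assertion follows by a Neumann series. \prfe

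\section{A Bistable Flow}
In this section the wavenumber $n$ in (\ref{os}) is a real number $\a\ne0$. Let $U$ equal a constant $R>0$ outside a compact set. Let $E(\a,\l)$ be the Evans function, that is, the Wronskian of the two solutions decaying at $-\infty$ and the two decaying at $+\infty$. Put $\k_1=\sqrt{1+iR}$, and let $Z$ be the set of zeros of $E$ with $\l\ge0$ other than $(\pm1,0)$. We first dispose of long waves.

\begin{lemma}\label{long}
For bounded $\l\ge0$ and small $\a\neq0$, the operator $\RR_\a{\rm div}:L^1\to L^\infty$ exists and is uniformly bounded. The same holds for $U+W$ if $\|W\|_{L^\infty}+\|W'\|_{L^1}=O(\e^2)$, $|\a|\ge\e^2$ and $\e$ is small.
\end{lemma}
\prf Let $k=|\a^2-\l+i\a R|^{1/2}\ge\sqrt{R|\a|}$ and $\|w\|_*=\|w\|_{L^\infty}+|\a|k^{-1}\|w\|_{L^1}$. For the constant profile, the kernel $e^{-\k|y|}/2\k$ gives
\[
\|\RR_\a F\|_*\le Ck^{-1}\|F\|_{L^1},\qquad\|\RR_\a{\rm div}\,\Sigma\|_*\le C\|\Sigma\|_{L^1}.
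\]
The perturbation $K$ due to $U-R$ has the stress $\Sigma=(U-R)(e_1\otimes w+w\otimes e_1)$. The horizontal component of $w$ enters ${\rm div}\,\Sigma$ only through $\partial_x$. The vertical component of $\Pi\,{\rm div}\,\Sigma$ carries a factor $\a$. Hence $K$ is bounded and $K^2=O(|\a|/k)$, so both estimates pass to $U$. By the first of them, adding $W$ is a perturbation of norm $O(\e^2+\e^2/k)=O(\e)$. \prfe

\begin{lemma}\label{neutral}
There is a smooth $U>0$, equal to $R$ outside a compact set, with the following properties.

(i) $E(1,\cdot)$ has a simple zero at $0$, and the branch $\l(\a)$ through it satisfies $\Im\l'(1)\ne0$. Near $+\infty$, the eigenfunction contains both $e^{-y}$ and $e^{-\k_1y}$, and the adjoint eigenfunction contains $e^{-\k_1y}$.

(ii) $Z$ is compact. If $\a,\a'$ are rational and $\a+\a'\ne0$, then a fixed complex neighborhood of $Z$ contains no pair of zeros $(\a,\l)$, $(\a',\bar\l)$. In particular, $Z$ contains no point with rational $\a$.
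\end{lemma}
\prf Set $q=\phi''+i\a U\phi$ and $\pi=\phi'''-i\a(U\phi'-U'\phi)+(\l-3\a^2)\phi'$. Equation (\ref{os}) becomes
\[
\phi''=q-i\a U\phi,\quad q'=\pi+(3\a^2-\l+2i\a U)\phi',\quad\pi'=-\a^2q-\a^2(\a^2-\l)\phi .
\]
Across a jet of mass $Q$ and vanishing width, $\phi$ and $\pi$ are therefore continuous, $\phi'$ jumps by $-i\a Q\phi$, and $q$ jumps by $i\a Q(\phi'_-+\phi'_+)$.

Take two such jets, of masses $Q_1/d$ and $Q_2/d$, at distance $d$, with constant profiles $R_-$ below and $R_+$ above. Use the variables $y/d$, $\phi/d$, $\phi'$, $t=dq$ and $\pi$, and let $d\to0$. Between the jets, $t$ is constant, and $\phi'$ and $\pi$ change by $t$ and $-\a^2t$. The decaying solutions outside tend to the planes
\[
t=0,\qquad\pi=\a(\k_\pm-\a)\phi' .
\]
The second relation is that of $e^{-\a|y|}-e^{-\k_\pm|y|}$ at the origin. Put $\mu_i=1/(i\a Q_i)$ and $\mu=\mu_1+\mu_2$. With $t$ the value between the jets, the jump conditions give
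\[
\phi'_\mp=t(1+\mu)(\Gamma\pm\tfrac12),\qquad\Gamma=\frac{3(\mu_2-\mu_1)}{2(2\mu-1)(1+\mu)},
\]
for the outer derivatives. The limiting dispersion relation is thus
\begin{equation}\label{disp}
\frac{\k_++\k_-}2-\a+\Gamma(\k_--\k_+)-\frac\a{1+\mu}=0 .
\end{equation}

Choose $1/Q_{1,2}=(1\mp\varsigma)/(2\varepsilon)$, $R_-=\rho\varepsilon$ and $R=R_+=3\rho\varepsilon$. At $(\a,\l)=(1,0)$ the left side of (\ref{disp}) equals
\[
i\varepsilon(\rho-1)+\varepsilon^2\left(\tfrac58\rho^2+\tfrac34\varsigma\rho-1\right)+O(\varepsilon^3).
\]
For small $\varepsilon$ this has a nondegenerate zero near $(\rho,\varsigma)=(1,\frac12)$. The corresponding branch is simple, and $\l(\a)=2i\varepsilon(\a-\a^3)+O(\varepsilon^2)$.

Fix $\varepsilon$. Make $d$ small, smooth the jets, and join $R_-$ to $R$ by a tame transition far below. These changes perturb the dispersion function arbitrarily little on compact sets. After adjusting $(\rho,\varsigma)$, the zero at $(1,0)$ persists, and its eigenfunction is close to $e^{-y}-e^{-\k_1y}$ above the jets.

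A small compactly supported change $h$ of $U$ above the jets alters $E(\a,\l)$, $\a>0$. To first order, the change is a multiple of $E$ plus a combination of the moments
\begin{equation}\label{mom}
\int he^{-2\a y},\qquad\int he^{-(\a+\k)y},\qquad\int he^{-2\k y}.
\end{equation}
At $(1,0)$ the coefficient of the last moment is not zero. Indeed, this moment replaces $e^{-\k y}$ by $e^{-\k y}+\varrho e^{\k y}$, with $\varrho$ proportional to $3\k^2+1$ times the moment. The derivative in $\varrho$ of the ratio $\pi/\phi'$ for the solution vanishing at the origin is proportional to $\k^3-\k\ne0$. This completes (i).

Compactness of $Z$ follows from Lemmas \ref{high} and \ref{long}, from ellipticity for large $\a$, and from $\Im\l'(1)\neq0$. At no point of $Z$ with $\a>0$ is $2\k_1$ among the exponents in (\ref{mom}). For $\k=\k_1$ forces $(\a,\l)=(1,0)$. Also, $\a+\k=2\k_1$ forces $(\a,\k)=(\frac43,\frac23)+O(\varepsilon)$, where (\ref{disp}) fails.

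Given finitely many zeros near $Z$, we can therefore choose a real $h$ whose moments vanish there to any order, while its effect on $E(1,0)$ is arbitrary. Adding a constant $t$ to $U$ moves every zero by $i\a t$. Combining the two changes gives a curve of profiles with $E(1,0)=0$, along which the given zeros move with velocity $i\a$. (If necessary, first pass to a nearby profile at which their multiplicities are locally constant.) This separates any pair as in (ii). The condition for a given $(\a,\a')$ is thus open and dense among nearby profiles with $E(1,0)=0$, and Baire's theorem gives (ii). \prfe

\begin{prop}\label{switch}
There is $\delta_0>0$ for which the following holds. There are smooth companions $v_1,v_2$ on the cylinder, with profiles at least $1$ and with $[V]$ arbitrarily small, such that:

(i) $v_1$ is constant outside a compact set, and $v_2-v_1$ tends to $0$ at $+\infty$ and to $\delta e_1$ at $-\infty$, where $\delta_0\le\delta\le3\delta_0$;

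(ii) $v_2$ has no resonance, while $v_1$ has exactly one, $\l_0$, which is simple and arbitrarily large;

(iii) the indices of $v_1$ and $v_2$ are opposite.
\end{prop}
\prf \step{Step 1: bifurcation.} Let $w_0e^{ix}$ be the neutral mode of Lemma \ref{neutral}. Put $v_1=Ue_1+\e V'+\e^2V''$. Here $V'$ and $V''$ are smooth and compactly supported above the jets, $V'$ has harmonics $\pm1$, and $V''$ has harmonics $0,\pm2$. Seek a companion $v_1+w$ with $w=\e\Re(\xi w_0e^{ix})+O(\e^2)$, the mean of $w$ being given by (\ref{causal}) with $N=0$. After division by $\e^3$, the Lyapunov-Schmidt equation is
\begin{equation}\label{amp}
M\xi+Q(\xi)+\gamma_1|\xi|^2\xi+O(\e)=0,
\end{equation}
and $w(-\infty)=\e^2(J(\xi)+\gamma_2|\xi|^2+O(\e))e_1$. The maps $M$ and $J$ are real linear, $Q$ is real quadratic, and only $M$ depends on $V''$.

The map $M$ can be prescribed. The mean of $V''$ controls its complex linear part, by (\ref{mom}). The second harmonic controls its antilinear part, because the coefficient in (\ref{vertex}) is nonzero for ${\bf p}=(-i,-\k_1)$ and ${\bf q}=(-i,-\bar\k_1)$.

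Take $V'$ to be a suitable fixed field translated to a large height $Y$. Its Reynolds stress with the tail $e^{-y}$ gives $|J|\asymp e^{-Y}$. Below $Y$ the mean velocity is shifted by $J(\xi)$, which contributes $iJ(\xi)\xi$ to $Q$. Every other term of $Q$ contains at least one more exponentially small factor. Hence $Q(\xi)=iJ(\xi)\xi+o(e^{-Y})|\xi|^2$. We can thus fix $Y$ and $\xi_0$ with $J(\xi_0)>0$ and with $\xi_0,Q(\xi_0)$ independent over $\R$.

In this basis take $M=t_0\left(\begin{smallmatrix}0&-k\\-1&0\end{smallmatrix}\right)$, with $k$ large and then $t_0>0$ small. Equation (\ref{amp}) has the solution $0$, where the Jacobian has one positive and one negative eigenvalue. It has another solution near $t_0\xi_0$. There the Jacobian has determinant $t_0^2(k+O(1))$ and trace $O(t_0)$, so its eigenvalues are not real. This solution defines $v_2$.

Near $\l=0$, the reduced determinants vanish at $\e^2$ times the eigenvalues of these Jacobians, up to $o(\e^2)$. By Lemmas \ref{high} and \ref{neutral} there are no other resonances for small $\e$. Thus $v_2$ has none, $v_1$ has a single simple one of order $\e^2$, and the indices are opposite.

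\step{Step 2: longer periods.} On a cylinder of period $2\pi P$, perturbations split into sectors $\a\in\theta+\Z$, with $\theta\in P^{-1}\Z/\Z$. We claim that for a suitable prime $P\asymp\e^{-2}$ no sector $\theta\neq0$ has a resonance. By Lemma \ref{high}, only bounded $\l$ matter.

If $|\theta|$ is small and at least $\e^2$, Lemma \ref{long} bounds all harmonics except $\theta\pm1$ near $\l=0$. The perturbation of order $\e$ has only the harmonics $\pm1$. The reduced matrix is therefore
\[
{\rm diag}\big(\l(1+\theta)-\l,\ \overline{\l(1-\theta)}-\l\big)+O(\e^2).
\]
It is invertible for real $\l$ when $|\theta|\ge C\e^2$.

For the other $\theta$, resonances can occur only near the compact set $Z$. Cover $Z$ by finitely many neighborhoods, in each of which the zeros are those of a Weierstrass polynomial in $\l$. Its coefficients are analytic in $\theta$ and converge as $\e\to0$. A real zero makes the resultant of this polynomial with its complex conjugate vanish. For $\e=0$ the resultant is nonzero at rational $\theta\notin\frac12\Z$, by Lemma \ref{neutral}(ii). The number of exceptional $\theta$ therefore stays bounded as $\e\to0$.

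Each exceptional $\theta$ lies in $P^{-1}\Z$ for at most one prime $P$. Some odd prime in $[\e^{-2}/2C,\e^{-2}/C]$ avoids them all, and the claim follows. The added sectors are complex, so they do not change the indices.

Finally, replace $v_i$ by $Pv_i(Px,Py)$. The period is again $2\pi$, and $[V]=O(\e)$ is unchanged. The limit $\delta\asymp P\e^2$ lies in a fixed interval $[\delta_0,3\delta_0]$, while $\l_0\asymp P^2\e^2\to\infty$. \prfe

\section{An Amplifying Flow}
Let $U^\circ$ be smooth and equal to $a>0$ for $|y|\ge\frac12$, with
\[
\int_{-1}^1U^\circ=-2b,\qquad0.49<a/b<0.51 .
\]
Let $s$ be a large integer. Let $h$ be supported in $[0,\frac14]$ and smooth except at $0$, with $\int h=0$ and $h(t)=t^{s-1}$ for small $t>0$. Put
\[
U=U^\circ+d+\zeta_+h(y-1)+\zeta_-h(-y-1),
\]
where $(d,\zeta_+,\zeta_-)$ ranges over a small cube and $\zeta_\pm>0$. Once $d$ is chosen, it is absorbed in $U^\circ$, $a$ and $b$. We take everything so small that $\|U\|_{C^1}\le\min(1,\delta_0/4)$ and $U\ge0.9a$ for $|y|\ge\frac12$. The singularities at $y=\pm1$ act as weak mirrors.

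Set $\sigma=s(1-a/b)$. A small number $\beta>0$ will be fixed before $s$. Exponents denoted by $C$ are independent of $\beta$ and $s$, and $s$ is taken so large that $\beta\sigma$ exceeds all of them, as well as $r$.

For $n\ge N/\sqrt2$, let $\k$ be the root in (\ref{os}) for the constant profile $a$, and put
\[
j=\Im\k,\qquad T=\frac2a\Re\k,\qquad\tau=\frac{bT}{s\log N}.
\]
For bounded $\tau$, we have $j=\sqrt{N^2-n^2}+o(1)$ and $T=n/j+o(1)$.

All perturbations will be supported in the two {\em slabs} $\big||y|-2\big|\le\beta$. On the slabs,
\begin{equation}\label{split}
\RR_n=\RR_n^{\rm free}+E_nS_nE_n'+O(N^{-\infty}).
\end{equation}
Here $\RR^{\rm free}_n$ is the resolvent of the constant flow, acting in each slab separately. The map $E_n$ takes two amplitudes to the outgoing waves with vorticity $Ne^{inx-\k(|y|-2+\beta)}$ in the two slabs. The map $E_n'$ takes a force to the amplitudes of the two waves which it sends towards the strip. The $2\times2$ matrix $S_n$ is the scattering matrix of the strip.

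A small drift $c$ is removed by the factor $e^{cy/2}$. This replaces $\l$ by $\l-c^2/4$ and slightly changes the right side of (\ref{os}). All asymptotic estimates below are uniform in $c$, and we suppress it from the notation.

\begin{lemma}\label{strip}
For almost all $(d,\zeta_\pm)$, the flow $Ue_1$ has no resonance, and there is a set $\mathcal C\ni0$, of density one at $0^+$, such that for $c\in\mathcal C$ and large $N$
\[
\|S_n\|\le\begin{cases}Ce^{bT},&\tau\le\frac12,\\ N^{\sigma(1+C\beta-0.9|\tau-1|)},&\tau\le20,\\ N^{-s\tau/10},&\tau\ge20.\end{cases}
\]
A derivative in $\l$ costs at most a factor $N^C$. If $1+\beta/2\le\tau\le2$ and the amplitudes are measured at $|y|=2$, both off-diagonal entries of $S_n$ equal
\begin{equation}\label{lens}
{\rm const}\cdot n^{-2}j^{2s+2}e^{-(a+b)T}(1+o(1)),\qquad{\rm const}\ne0 .
\end{equation}
Their logarithmic derivatives in $N$ are $O(N^{-1}\log^CN)$.
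\end{lemma}
\prf If $\l\le n^2-n$, then $\Re\k(y)\ge\sqrt n$ everywhere, and the last bound follows as in Lemma \ref{high}. Let $\l\ge n^2-n$.

Write (\ref{os}) for the vorticity $\omega$, with $\phi=-\frac1{2n}e^{-n|y|}*\omega$. Volterra iteration shows that the solutions of growth at most $e^{C\sqrt n|y|}$ form a two-dimensional space, parametrized by Cauchy data. The three parts of the support of $U''$ interact nonlocally only through terms $O(e^{-n/8})$, which are negligible throughout.

Let $(m_{ik})$, $i,k\in\{0,1\}$, be the transfer matrix of $U^\circ$ across $[-1,1]$ in the basis $e^{\mp\k y}$. It and its inverse are $O(e^{C\sqrt n})$. Just inside a mirror, the solution decaying beyond it is $e^{-\k t}+r_\pm e^{\k t}$, where $t=|y|-1$. With a suitable choice of signs, the Wronskian of these two solutions is $2\k F$, where
\[
F=m_{00}+m_{01}r_-+m_{10}r_++m_{11}r_+r_- .
\]

On the mirrors, the characteristic roots $\pm n,\pm\k(y)$ of (\ref{os}) are separated by at least a multiple of $\sqrt n$. The WKB expansion (see \cite{W}) therefore holds to all orders on either side of $t=0$. The first mismatch is the jump of $h^{(s-1)}$. With $\varrho=n\k^{-s-1}$, it gives $r_\pm=O(\varrho)$. For $\tau\ge\frac12$ it gives $r_\pm=c_s\zeta_\pm\varrho(1+o(1))$ with $c_s\neq0$, and this may be differentiated in $\zeta_\pm$.

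For $\tau\le20$ the expansion holds across the strip as well. Then $m_{01}$ and $m_{10}$ are $O(N^{-\infty})$, and
\[
F=e^\Phi-r_+r_-e^{-\Phi}+O(N^{-\infty}),\qquad\Phi=2ij-bT+o(1).
\]
Measured at $|y|=2$, the transmission coefficients are $e^{-2\k}F^{-1}(1+o(1))$. The reflection coefficients are $O(e^{(b-a)T}|\varrho/F|)$. Here $|\varrho|=N^{-s+o(1)}$ and $e^{bT}=N^{s\tau}$.

If $\tau\le\frac12$, the first term of $F$ dominates. If $\tau\ge1+\beta/2$, the second dominates by a factor $N^{\beta s-o(1)}$. The phases of $e^\Phi$ and $e^{-2\k}$ then cancel, and we obtain (\ref{lens}). The WKB series can be differentiated in $N$, which gives the assertion about logarithmic derivatives.

The remaining bounds follow from the estimate
\begin{equation}\label{generic}
|F|\ge n^{-C}|{\bf m}|,\qquad{\bf m}=(m_{00},\varrho m_{01},\varrho m_{10},\varrho^2m_{11}),\qquad\tau\ge\tfrac12 .
\end{equation}
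Indeed, for $\tau\le20$ it bounds transmission by $N^{C+s\min(\tau,2-\tau)}e^{-aT}$ and reflection by $N^{C+s\min(2\tau-1,1)}e^{-aT}$. For $\tau\ge20$ it bounds all entries by $N^{2s+C}e^{-aT/2}$.

Fix $n$ and $c$. At a given $\l$, the function $F$ is affine in each of $r_\pm$. Hence $|F|<\varepsilon|{\bf m}|$ for a fraction $O(\varepsilon^{1/2})$ of the parameters. This gives (\ref{generic}) on any net of polynomially many points, outside a fraction $O(n^{-10})$.

To pass from the net to all $\l$, consider $F$, the entries of $\bf m$ and the numerators of $S_n$ on unit discs in the $\l$-plane. Each is either smaller than $e^{-n/10}$, hence negligible, or has $O(n)$ zeros, by Jensen's formula. Changing $d$ translates all zeros by $ind$. Outside a fraction $O(n^{-10})$ of the values of $d$, no such zero is within $n^{-C}$ of the real segment under consideration. The logarithmic derivatives are then $O(n^C)$ on that segment. A sufficiently fine net now yields (\ref{generic}) everywhere, together with the bound on $\partial_\l S_n$.

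For $c=0$, the Borel-Cantelli lemma finishes the argument. For $c\asymp2^{-k}$, the harmonics $n\le\sqrt k$ inherit the estimates from $c=0$, since $ce^{Cn}$ is negligible. The other harmonics exclude a proportion of such $c$ whose expectation is $O(k^{-4})$. These proportions tend to zero almost surely, which gives $\mathcal C$. Finally, only countably many $d$ produce a real zero of some Evans function. \prfe

We shall need to place the strip in an {\em environment}. This means that, beyond a sufficiently large fixed distance, the flow is replaced by a smooth shear flow with $U\ge a$, plus a smooth compactly supported field with $[V]$ small. The domain may be the cylinder or a torus, with $c\in\mathcal C$. The harmonics $|n|<\theta N$ may be deleted from the equation, for a fixed small $\theta$. We require (\ref{steep}) for the retained harmonics, and (\ref{shallow}) for the profile in which the strip and mirrors are replaced by $a$. On the cylinder this is Lemma \ref{high}.

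\begin{prop}\label{amplifier}
For all large $\l_0$ there is a flow $a_1=Ue_1+V$, with $V$ supported in the slabs and tending to zero in $C^{r+10}$ as $\l_0\to\infty$, such that:

(i) $a_1$ has index $+1$ and exactly one resonance. The resonance is simple, equals $\l_0$, and is moved in either direction by a real parameter $m_0$ of the construction.

(ii) For $\delta_0\le\delta\le3\delta_0$, the flow $a_1$ has a companion $a_2$ close to $(U+\delta)e_1$, with $a_2-a_1\to\delta e_1$ at $+\infty$. It has index $+1$ and no resonance.

(iii) In any environment there is no resonance or real eigenvalue with large $N$. The threshold depends only on $\l_0$ and on bounds for the environment.
\end{prop}
\prf Since $U+\delta$ is tame and $V$ will be small, (ii) follows from the contraction principle and Lemma \ref{high}. The index in (i) is that of $Ue_1$. Below, $o(1)$ refers to $\l_0\to\infty$, uniformly in the frequencies concerned.

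\step{Step 1: definition of $V$.} Put $N_l=\sqrt{\l_0}\,e^{\beta l}$ for $l\ge0$, and use the coordinates
\[
t=\frac1\beta\log\frac N{N_0},\qquad z=\frac1\beta\log\frac{js\log N}{bN}.
\]
Thus $\tau=e^{-\beta z}(1+o(1))$. Let $\Delta_l\in(3,4)$ be a sequence with a long period, whose values in one period are rationally independent together with $1$.

On the circle of radius $N_l$, take the points $(n^\pm,j^\pm)$ of the first quadrant with $z=-5\pm\Delta_l/2$. Put
\[
{\bf k}_l=(n^--n^+,\,-j^+-j^-),
\]
rounding the first component to an integer. For $N\asymp N_l$, the same equation defines points $(n_l^\pm,j_l^\pm)$ on the circle of radius $N$. For bounded $l-t$, their coordinates are
\begin{equation}\label{zpm}
z_l^\pm=l-t-5\pm\Delta_l/2+O(\beta)+o(1).
\end{equation}
For $|l-l'|\le1$ and an integer $m$, determine $N$ by $m=n_l^-+n_{l'}^+$, and put $M_{l'l}(m)=j^+_{l'}-j^-_l$.

Let $\chi\ge0$ be a smooth even function of compact support, equal to $1$ near $0$. Let $\check\chi$ be its inverse Fourier transform. The stream function of $V$ is the real part of the sum of all the functions
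\begin{align*}
\Psi_l&=N_l^{-\sigma}e^{i{\bf k}_l\cdot(x,y+2)}\check\chi(N_l^{0.93}(y+2)),\\
\Psi_{l'l}&=\sum_mh_{l'l}(m)\,e^{imx+iM_{l'l}(m)(y-2)}\check\chi(N_l^{0.96}(y-2)),
\end{align*}
smoothly cut off to the slabs. The cutoff changes them by $O(N_l^{-\infty})$.

The harmonics $n$ with $|j-j_l^\pm|\le CN^{0.93}$ form the {\em windows} $l^\pm$. The field $\Psi_l$ turns a wave which leaves the strip downwards in the window $l^+$ into a returning wave in the window $l^-$. This wave crosses the strip. The field $\Psi_{l'l}$ turns its complex conjugate into a returning wave in the window $l'^+$, which crosses the strip again.

Let $\Theta_{l'l}(N)$ be the factor acquired along this path when $h_{l'l}=1$, evaluated at the centers of the windows and multiplied by the sum of the weights $\chi$ over the window $l^+$. It consists of two factors (\ref{lens}), the amplitude $N_l^{-\sigma}$, two nonzero factors (\ref{vertex}), and normalizations of size $N^{O(1)}$. For $|l-t|\le2$ and $|l'-t|\le2$, it follows that $|\Theta_{l'l}|=N^{\sigma(1+O(\beta))}$. All the factors are constant up to $1+o(1)$ across the windows. Set
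\[
h_{l'l}(m)=\frac{2\gamma(m)\rho(t-l)\rho(t-l')}{\Theta_{l'l}(N)},\qquad\gamma(m)=\min\left(1,\tfrac12e^{\gamma_0(m-m_0)/\ell}\right).
\]
Here $\rho\geq0$ is smooth, supported in $(-1,1)$ and equal to $1$ near $0$, with $\sum_{l\in\Z}\rho(t-l)^2=1$. The number $\ell$ is the length of the window $0^+$ at $N=N_0$. The constant $\gamma_0>0$ is small, and $m_0=(n_0^++n_0^-)(N_0)+O(\ell)$.

The part of $V$ with label $l$ has $C^k$ norm $O(N_l^{k-\sigma(1-C\beta)})$. This gives the smallness of $V$. By Lemma \ref{strip}, bounded $N$ are then not resonant, so we assume that $N$ is large.

\step{Step 2: reduction to single scattering.} Write the resolvent of the shear flow as $\RR^0+ESE'$, where the second term collects those in (\ref{split}). Then $\RR^0B(V)$ is small in $\|\cdot\|_N$. On $|n|\ge N/\sqrt2$, the part of $\RR^0$ which begins or ends in the slabs differs from $\RR^{\rm free}$ by $O(e^{-4bT})+O(N^{-\infty})$. The reason is that a wave has to cross a long region with $U=a$ to reach the environment.

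The problem is equivalent to the equation $\xi=\K\xi$ for the outgoing amplitudes, where
\[
\K=-SE'B(1+\RR^0B)^{-1}E,\qquad B=B(V).
\]
Split $B=B_<+B_>$, where $B_>$ contains the labels with $N_l>N^{0.9}$. It has relative size at most $N^{-0.89\sigma}$, and
\begin{align}
B(1+\RR^0B)^{-1}={}&B_<(1+\RR^0B_<)^{-1}\nonumber\\
&+(1+B_<\RR^0)^{-1}B_>(1+\RR^0B_<)^{-1}+O(N^{-1.78\sigma}).\label{born}
\end{align}

Truncate the Neumann series after $\log^2N$ terms. This shows that $(1+\RR^0B_<)^{-1}$ moves $n$ by at most $N^{0.91}$, up to $O(N^{-\infty})$. Products of $B_<$ and $\RR^{\rm free}$ move the whole wave vector by at most that amount. Turning an outgoing wave into an incoming one requires a transfer of about $2j$. For $\tau\le20$, the first term of (\ref{born}) therefore contributes only through the environment. Its contribution to $\K$ is small for all $\tau$, and is $O(N^{-\sigma})$ for $\tau\ge\frac12$.

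Let $\A$ be the set of harmonics with $|\tau-1|\le\frac12$. Outside $\A$ we have $\|S_n\|\le N^{0.6\sigma}$, so those rows of $\K$ are small and can be eliminated. What remains is
\begin{equation}\label{red}
1-\K_--\K_++O(N^{-0.1\sigma})\quad\text{on }\A .
\end{equation}
Here $\K_-$ and $\K_+$ come from the middle term of (\ref{born}), in the lower and the upper slab respectively, with $\RR^{\rm free}$ in place of $\RR^0$.

We also need to know that the outer factors of that term change the waves of a window only by a relative $o(1)$, in the norm $\ell^2_nL^\infty_y$ with the weight $e^{\Re\k\,|y|}$. Let $(V_1,V_2)$ be the components of the field in $B_<$. Solve $2g_x=V_1$, and conjugate the vorticity equation in the slab by $e^g=1+o(1)$. The perturbation becomes $(V_2-2g_y)\partial_y$ plus terms of size $o(1)$. On the frequencies concerned it is $o(j)$. The kernel $e^{-\k|y-y'|}/2\k$ is $O(1/j)$ in the weighted norm, since $\Re\k$ varies by $o(1)$ over these frequencies. The Neumann series gives the assertion, and the same argument applies to the adjoint factor.

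\step{Step 3: the closed paths.} We regard the amplitudes with $n<0$ as the conjugates of those with $n>0$. Up to $O(N^{-\infty})$, the Fourier supports show the following. The operator $\K_-$ maps the windows $l^+$ to the windows $l^-$. The operator $\K_+$ is antilinear and increases $z$ by an amount between two positive constants.

Put $X=N^{\beta\sigma}$. By Lemma \ref{strip}, a step of either kind which arrives at the coordinate $z$ has norm at most $X^{C-|z|/3}$. Hence $(1-\K_+)^{-1}$ is a finite sum, of norm at most $X^C$. It remains to invert $1-\M$, where $\M_{l'l}$ is the block of $(1-\K_+)^{-1}\K_-$ from the window $l^+$ to the window $l'^+$ in the lower slab. The same bound on the steps gives
\[
\|\M_{l'l}\|\le X^{C-\max(|l-t|,|l'-t|)/3}.
\]
This is at most $X^{-1}$ unless $|l-t|$ and $|l'-t|$ are both at most an absolute constant $C_1$.

We now fix the period of $\Delta_l$ larger than $2C_1+4$, and then take $\beta$ small. Consider a path from $l^-$ to $l'^+$ through the fields $\Psi_{l_i'l_i}$. It has a bounded number of steps. By (\ref{zpm}), up to $O(\beta)+o(1)$,
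\[
l'-l+\frac{\Delta_l+\Delta_{l'}}2=\sum_i\left(l_i'-l_i+\frac{\Delta_{l_i}+\Delta_{l_i'}}2\right).
\]
There are finitely many such relations, so for small $\beta$ only the exact ones occur. By rational independence, the path consists of the single step $\Psi_{l'l}$. This is the path described in Step 1.

On this path, the weight $\chi$ coming from $\Psi_{l'l}$ equals $1$. Measure the amplitudes at $|y|=2$. The definition of $h_{l'l}$ and the end of Step 2 give, in operator norm on $\ell^2$,
\begin{equation}\label{rank}
\M_{l'l}\xi=2\gamma\,\rho(t-l)\rho(t-l')\Big(\sum_n\varpi_n\bar\xi_n\Big){\bf 1}+\big(O(\gamma_0)+o(1)\big)\xi .
\end{equation}
Here the $\varpi_n\ge0$ are the normalized weights $\chi$ of the window $l^+$, so $\sum\varpi_n=1$. The symbol $\bf1$ denotes the constant vector on $l'^+$, and $\gamma$ is evaluated at the centers of the windows.

The leading term of (\ref{rank}) has real rank at most two. Its only possible nonzero eigenvalues are $\pm2\gamma\sum_{l\ge0}\rho(t-l)^2$. They equal $\pm2$ when $N-N_0\gg\ell$, and they are close to zero when $N_0-N\gg\ell$. Hence (\ref{red}) is invertible, with inverse of norm at most $X^C$, unless $2\gamma=1+O(\gamma_0)$. This proves (iii). It also shows that for $N\geq2N_0$
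\begin{equation}\label{inverse}
\|(1-\K)^{-1}\|\le N^{0.13\sigma}.
\end{equation}

\step{Step 4: the resonance.} Now let there be no environment, and let $2\gamma=1+O(\gamma_0)$. Then $N=N_0+\ell\upsilon$ with $\upsilon$ bounded, $B_<=0$, and only $\M_{00}$ matters. The factor $\gamma(n+n')$ is exactly an exponential, so it preserves the rank of the leading term.

By Lemma \ref{strip}, all factors other than $\gamma$ and $\chi$ are constant up to $1+o(1)$ in $C^1$ with respect to $\upsilon$. The discarded terms, of size $X^{-1}$, remain negligible after one differentiation. The sums over the window are Riemann sums. Consequently the reduced determinant converges in $C^1$ to $1-\mu_0^2e^{4\gamma_0\upsilon}$, where $\mu_0>0$ is proportional to $e^{-\gamma_0m_0/\ell}$. It has exactly one zero, which is simple. We choose $m_0$ so that this zero is at $N_0$. \prfe

\section{Two Steady States on the Torus}
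Fix the flows of Propositions \ref{switch} and \ref{amplifier} with the same $\l_0$. We first join them on the cylinder in such a way that the two resonances leave the real axis.

\begin{prop}\label{join}
For every large $H$ there are companions $u_1,u_2$ on the cylinder which have opposite indices and no resonances. The flow $u_1$ is a translate of $a_1$ in an environment, and it equals $He_1$ outside a compact set. The flow $u_2$ has a profile bounded below by a positive constant, and $[V]$ small. The parts $V$ of both flows, with $r+2$ derivatives, are bounded in $L^1\cap L^\infty$ independently of $H$.
\end{prop}
\prf \step{Step 1: separated flows.} Modify each of $v_1$ and $a_1$ by a tame transition to $He_1$ in $Y\le|y|\le2Y$. Let $u_1$ consist of the first flow, centered at $y=0$, and the second, centered at $y=-D$ and translated by $x_0$ in $x$. Here $D>4Y$. By Lemma \ref{high} and Proposition \ref{amplifier}(iii), only a bounded range of $\l$, independent of $Y$ and $D$, has to be considered.

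In this range the kernel of $G$ decays exponentially on the nonzero harmonics. On the mean harmonic it acts only downwards. As $Y\to\infty$, the operator $1+K$ therefore approaches a triangular matrix. Its diagonal entries belong to the two separate flows, and its off-diagonal entry is bounded.

The same holds for the flow assembled from $v_2$ and $a_2$, with the value of $\delta$ supplied by Proposition \ref{switch}. This flow is an approximate companion of $u_1$, and its operator $1+K(\l)$ is uniformly invertible. The implicit function theorem gives an exact companion $u_2$ nearby. It has no resonances, and it has the index of $v_2$. The flow $u_1$ has the index of $v_1$, and no resonances away from $\l_0$. Fix $Y$. These conclusions are uniform in $D$ and $x_0$, and they survive small smooth changes of $u_1$ and small changes of $m_0$.

\step{Step 2: tails.} Each of the two modified flows has one simple resonance. In the region where the flow is $He_1$, the most slowly decaying solutions are $e^{\pm ix-|y|}$, because $H$ is large. We claim that arbitrarily small smooth perturbations make the following four coefficients nonzero:
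\begin{itemize}
\item for the upper flow at $-\infty$, the slow wave in the resonant state, and $e^{\pm ix-|y|}$ in the adjoint state;
\item for the lower flow at $+\infty$, the slow wave in the adjoint state, and $e^{\pm ix-|y|}$ in the resonant state.
\end{itemize}

Suppose that one of them vanishes. By the Fredholm alternative, the dual equation has a solution whose leading term at that end is $e^{\pm iNy}$ or $e^{ix+|y|}$, respectively. By Green's formula, the variation of the coefficient under a perturbation $\nabla^\perp\psi$ is the pairing (\ref{vertex}) of this solution with the state. The correction due to the variation of $\l$ is of lower order at that end.

By unique continuation, the tail of the state has a leading term $e^{inx-\k|y|}$ with $n\ge1$, where $\k=n$ or $\k\notin\R$. Against a slow wave, the coefficient in (\ref{vertex}) is nonzero for at least one sign. Against $e^{ix+|y|}$, it is a nonzero multiple of $(\k+n)^2$ or of $(\k+n)^2(\k-n-2)$. The variation is thus nonzero for some $\psi$ supported far out. The four conditions are open, so the claim follows. We retune $m_0$ so that the two resonances again coincide, and we keep the name $\l_0$.

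\step{Step 3: collision.} Let $D\to\infty$. Near $\l_0$, the Lyapunov-Schmidt reduction for $u_1$ is a real $2\times2$ matrix. For $|\l-\l_0|\le D^{-2}$ it has the form
\[
\begin{pmatrix}d_1(\l)&e^{-D}\big(b_1\cos(x_0+\vartheta_1)+o(1)\big)\\ b_2\cos(\sqrt{\l_0}D+\vartheta_2)+o(1)&d_2(\l)\end{pmatrix}.
\]
The off-diagonal entries are the pairings of the tails, so $b_1b_2\ne0$ by Step 2. Their product is $O(e^{-D})$ in a fixed neighborhood of $\l_0$. The functions $d_i$ may be normalized to be increasing, and they have simple zeros within $O(e^{-D})$ of $\l_0$.

Choose $D$ and $x_0$ so that the product of the off-diagonal entries is negative. Then choose $m_0$ so that $d_1$ and $d_2$ have the same zero. The determinant is positive for $|\l-\l_0|\le D^{-2}$. In the rest of the neighborhood, $d_1d_2\ge{\rm const}\cdot D^{-4}$ dominates. Hence $u_1$ has no resonance. \prfe

\begin{theorem}\label{spectral}
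On some torus $\R/2\pi\Z\times\R/L\Z$ there are companions $u_1,u_2\in C^{r+2}$ with the same mean, such that $A_{u_1}$ and $A_{u_2}$, acting on fields of zero mean, have no eigenvalues in $[0,\infty)$. Their numbers of negative eigenvalues, counted with algebraic multiplicity, have different parity.
\end{theorem}
\prf We choose, in this order, a large $H$, the flows of Proposition \ref{join}, a large $\eta_0$, a small $\theta$, and a large $L$. Constants $C$ do not depend on $H$. Constants $C'$ may depend on the flows. Place $u_1$ on the torus $|y|\le L/2$, and add the drift $ce_2$, where
\[
c=\eta/L,\qquad\eta\in I=[\eta_0,\eta_0+2\pi H].
\]
The mean is $\bar u=(\bar U,c)$, with $\bar U=H+O(1/L)$. We keep only those $\eta$ for which $c\in\mathcal C$ and
\begin{equation}\label{dio}
|e^{im\eta/\bar U}-1|\ge\frac1{10m^2},\qquad m\ne0 .
\end{equation}
For large $L$ they fill at least half of $I$.

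\step{Step 1: bounded $\l$.} On the nonzero harmonics, the kernel of $G$ converges to that of the cylinder, with uniform exponential decay. On the mean harmonic it is
\[
1_{y<0}\big[\mu e^{\mu y}\big]+\left[\frac{\mu e^{\mu y}}{e^{\mu L}-1}\right],\qquad|y|\le L/2 .
\]
The brackets denote the divided difference between the roots of $\mu^2-c\mu+\l=0$. These roots are either nonnegative with sum $c$, or have real part $c/2$. The second term is therefore $O(1/\eta)$, uniformly in $\l\ge0$. The first converges to the kernel in (\ref{causal}).

The implicit function theorem now continues $u_2$ to a companion of $u_1$ on the torus, with the same mean. Neither flow has eigenvalues in a given bounded part of $[0,\infty)$ once $L$ is large. The indices remain opposite. The Leray-Schauder formula identifies each index with the parity of the number of negative eigenvalues, since that number is even for a shear flow.

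Let $We_1$ be the mean in $x$ of $u_2-u_1$. At $\l=0$ the kernel above is $1_{y<0}e^{cy}+e^{cy}/(e^\eta-1)-1/\eta$. It gives
\begin{equation}\label{W}
\|W\|_{L^\infty}\le C,\quad\|W\|_{L^1}\le\frac Cc,\quad\|\partial_\eta W\|_{L^1}\le\frac{C'L}{\eta^2},\quad\sum_n\|\partial_\eta V_n\|_{L^1}\le\frac{C'}\eta .
\end{equation}

\step{Step 2: large $N$ with $cN\le H/10$.} The rates in the proof of Lemma \ref{high} are now $c/2\pm\k$. Outside a fixed interval, $\Re\k\ge c$ for $n\ne0$, while $\Re\k=0$ for $n=0$. Each wave thus decays by at least $e^{-\eta/2}$ around the torus, in one of the two directions. The Green functions can be periodized, and (\ref{steep}) and (\ref{shallow}) persist. Lemma \ref{high} and Proposition \ref{amplifier}(iii) exclude real eigenvalues, above a threshold independent of $\eta$ and $L$.

\step{Step 3: localization for $cN\ge H/10$.} Now $N\ge{\rm const}\cdot L$, so powers of $L$ are absorbed by powers of $N$. The exponent $K$ below can be made as large as we please by increasing $r$.

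The argument of Step 2 still applies if the harmonics $|n|<\theta N$ are deleted. A real eigenfunction $w$ is therefore determined by those harmonics. We claim that its truncation to $|n|\le2\theta N$ satisfies the equation with relative error $O(N^{-K})$.

For $u_2$, the Neumann series also converges with the weight $(1+(|n|-\theta N)_+/\sqrt N)^{r/2}$, and this proves the claim. For $u_1$, the operator $B_<$ moves $n$ by at most $N^{0.91}$. Hence the amplified harmonics are reached only through $B_>$. By Lemma \ref{strip} and (\ref{inverse}), their amplitudes are $O(N^{0.3\sigma})$. They act back only through $B_>=O(N^{-0.89\sigma})$, and the claim again follows.

Let $k^*$ be the vector of length $N$ which is orthogonal to $\bar u$ and points upwards. Away from $|k|=N$ the operator is elliptic. So we obtain an approximate vorticity eigenfunction with Fourier support in $|k-k^*|\le4\theta N$, and with the same relative error.

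\step{Step 4: reduction to one Fourier mode.} Let $g$ solve
\[
2ik^*\cdot\nabla g-\bar U\partial_xg=ik^*\cdot(u-\bar u).
\]
On the harmonic $m\ne0$ this is a first-order ODE with the rate $imc/\bar U+m\bar U/(2k_2^*)$. By (\ref{dio}), the nonzero harmonics of $g$ and their first few derivatives are bounded by $Ce^{-H|y|/3N}$. The mean $g_0$ satisfies $2g_0'=-c(U-\bar U)/\bar U$, and it is bounded, by (\ref{W}).

Put $\nabla'=\nabla-ik^*$. Conjugation by $e^g$ turns the vorticity operator into $p(D)+\V$, where $p(k)=|k|^2-\l+i\bar u\cdot k$ and
\[
\V=(u-\bar u-2\nabla g)\cdot\nabla'+(u-\bar Ue_1)\cdot\nabla g-\Delta g-\nabla g\cdot\nabla g,
\]
apart from a nonlocal term of size $O(1/N)$ in $L^1\cap L^\infty$. By (\ref{W}), each coefficient of $\V$ is a sum of two parts. The first is at most $C$ in $L^\infty$ and at most $CN/H$ in $L^1$. The second is at most $C'$ in $L^1\cap L^\infty$. We multiply $\V$ on the left by a smooth Fourier cutoff to $|k-k^*|\le10\theta N$, which preserves the approximate eigenfunction.

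On the harmonic $n$, the symbol $p$ has one zero $k_2=\zeta_n$ near $k_2^*$. With $d_n=|n-k_1^*|$,
\[
|\Im\zeta_n|\asymp Hd_n/N,\qquad|\zeta_n-k^*_2|\le Cd_n .
\]
Up to convolution with a kernel bounded in $L^1$, the inverse of $p$ has the kernel
\[
\frac{e^{i\zeta_ny}}{N(1-e^{i\zeta_nL})},\qquad0<y<L .
\]
Let $n_0$ be the integer nearest to $k_1^*$. For $n\ne n_0$, this kernel multiplied by $1+d_n$ has $L^1$ norm at most $C/H$ and supremum at most $C(\theta+1/L)$. For $n=n_0$, remove the Fourier mode $e_0$ nearest to $\zeta_{n_0}$. What is left has supremum at most $C/N$.

In the norm $\sum_n\|(w_n,\nabla'w_n)\|_{L^\infty}$, and on the complement of $e_0$, we conclude that
\[
\|p(D)^{-1}\V\|\le C/H+C'(\theta+1/L+1/N).
\]
The adjoint problem satisfies the same bound. By our choice of constants it is small.

Eliminating the complement of $e_0$ leaves one complex number $\mathcal S(\l,\eta)$. The approximate eigenfunction forces
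\begin{equation}\label{small}
|\mathcal S(\l,\eta)|\le N^{C-K}.
\end{equation}

\step{Step 5: choice of $\eta$.} Freeze $g$, $e_0$ and the cutoff, and let $(\l,\eta)$ vary in a square of side $N^{-10}$. The derivative of $\mathcal S$ is the average over the torus of $\overline{\varphi^*}\,\partial(p(D)+\V)\,\varphi$. Here $\varphi$ and $\varphi^*$ are the direct and adjoint solutions obtained from $e_0$ by the elimination. By Step 4, both are close to $e_0$ in the norm above.

Using (\ref{W}) and $|k_1^*|\asymp\eta N/(HL)$, we find that $\partial_\l\mathcal S$ is close to $-1$, and that $(L/N)\partial_\eta\mathcal S$ is close to $i$. The values of $\eta$ in the square for which (\ref{small}) has a real solution $\l$ therefore lie in an interval of length $N^{C-K}$.

The range $N\asymp2^k$ is covered by $O(2^{Ck})$ such squares. For large $K$, the measure of all exceptional $\eta$ is at most a multiple of $L^{C-K}$, which tends to zero. Some admissible $\eta$ is thus not exceptional for either flow. \prfe

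\section{Inertial Manifolds}
Let $\mathcal H_{\bar u}$ be the affine space of divergence-free $L^2$ fields with mean $\bar u$, and let $S(t)$ be the semigroup of (\ref{nse}) on it.

\begin{defin}
A smooth inertial manifold is a finite-dimensional $C^1$ submanifold of $\mathcal H_{\bar u}$ which is positively invariant, contains the global attractor, and attracts all solutions exponentially.
\end{defin}

The following lemma is due to Romanov \cite{R}. We recall its proof, which does not use the attraction.

\begin{lemma}\label{parity}
Let $\M$ be a finite-dimensional positively invariant $C^1$ manifold containing the global attractor. Let $u$ be a steady state such that $A_u$ has no eigenvalue in $[0,\infty)$. Then $\dim\M$ has the parity of the number of negative eigenvalues of $A_u$.
\end{lemma}
\prf The tangent space $T_u\M$ is invariant under $DS(t)(u)=e^{-tA_u}$, hence under $A_u$. The local strong unstable manifold of $u$ (see \cite{He}) lies in the attractor. So $T_u\M$ contains the spectral subspace belonging to $\Re\l<0$. The real eigenvalues of $A_u$ on $T_u\M$ are therefore exactly the negative eigenvalues of $A_u$, with their multiplicities. The remaining eigenvalues come in conjugate pairs. \prfe

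Take the flows of Theorem \ref{spectral}, and put $f=-\Delta u_1+(u_1\cdot\nabla)u_1$. This force is of class $C^r$ and has zero mean. Both $u_1$ and $u_2$ are steady states for it, and they lie in the same space $\mathcal H_{\bar u}$. By Lemma \ref{parity}, the dimension of $\M$ would have to be both even and odd. Replacing $u$ by $\nu u$ and $f$ by $\nu^2f$ restores the viscosity. This establishes our main result.

\begin{theorem}\label{main}
For every $\nu>0$ and every integer $r\ge0$ there exist $L>0$, $\bar u\in\R^2$ and a time-independent force $f\in C^r$ of zero mean on $\R/2\pi\Z\times\R/L\Z$ with the following property. The global attractor of (\ref{nse}) in $\mathcal H_{\bar u}$ is contained in no finite-dimensional positively invariant $C^1$ manifold. In particular, (\ref{nse}) has no smooth inertial manifold.
\end{theorem}

\begin{rem}
The obstruction involves only neighborhoods of two steady states. It is not affected by preparing the equation outside an absorbing ball, or by a $C^1$ change of variables near the attractor.
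\end{rem}

\end{document}
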